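\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[skip=0.6\baselineskip plus 2pt]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\ceq}{c^{\mathrm{eq}}}
\newcommand{\beq}{b^{\mathrm{eq}}}
\newcommand{\bmon}{b^{\mathrm m}}
\newcommand{\eps}{\varepsilon}

\title{How Much to Reveal? Sharper Efficiency Bounds\\ for Procurement with a Phantom Bidder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-price procurement auctions in which the lowest bid must also
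beat a phantom bid drawn by the auctioneer. Let $R$ be the ratio between the
largest and the smallest possible cost. Palazzotto and Cristi showed that the
best deterministic phantom bid has Price of Anarchy (PoA)
$\sqrt R/e+O(1)\approx0.368\sqrt R$, and that every \emph{regular} phantom
mechanism has PoA at least $0.125\sqrt R$.

We first remove the regularity condition and almost double the constant: every
phantom mechanism has PoA at least $0.245\sqrt R$.

We then settle the case of a secret phantom bid. The optimal PoA is
$\sqrt{R/2}/e+O(1)\approx0.2601\sqrt R$, and a uniform distribution attains it.

Finally, we show that secrecy is not optimal. Announcing one bit about the
phantom bid gives PoA at most $0.2565\sqrt R+O(1)$. The best leading constant
over all phantom mechanisms is thus determined to within $5\%$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Price of Anarchy (PoA) of a mechanism compares its worst equilibrium with
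the socially optimal outcome \cite{KP09}. When an item is sold by a first-price
auction to bidders with independent values, the answer is known exactly: at most
a fraction $1/e^2$ of the welfare is lost \cite{JL23}.

Buying is different. Palazzotto and Cristi \cite{PC26} showed that, for costs in
$[\underline c,\bar c]$, the first-price procurement auction has the worst
possible PoA, namely $R:=\bar c/\underline c$. As a remedy they proposed
\emph{phantom mechanisms}, which model the maximum prices used in public
tenders. The auctioneer draws a phantom bid $Z$ and may publish a signal about
it. If all bids exceed $Z$, she turns to an outside option of cost $\bar c$.
They proved that the best fixed $Z$ has PoA $\sqrt R/e+O(1)$
\cite[Theorem~5.3]{PC26}, and that every regular phantom mechanism has PoA at
least $\sqrt R/8$ \cite[Theorem~5.7]{PC26}. Regularity requires that, after
each signal, the profit of a lone supplier of cost $\underline c$ be
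nondecreasing in her bid up to her optimal bid.

These results leave two questions. First, can an irregular mechanism beat the
order $\sqrt R$? Second, the two constants differ by the factor $8/e\approx2.94$.
Does the auctioneer gain from randomizing the maximum price, and if so, should
she disclose anything about it?

\subsection{Our Results}

We answer both questions.
\begin{itemize}
\item \textbf{No regularity is needed:} for every $R>1$, every phantom mechanism
has $\PoA\ge0.245\sqrt R$ (Theorem~\ref{thm:all}).

\item \textbf{The best secret phantom:} every mechanism that announces nothing
has $\PoA\ge\sqrt{R/2}/e$. For $R\ge18$, a uniformly distributed phantom bid has
$\PoA\le\sqrt{R/2}/e+3$ (Theorem~\ref{thm:secret}). Secret randomization
therefore improves the leading constant of the deterministic cap by exactly the
factor $\sqrt2$.

\item \textbf{Disclosure helps:} for $R\ge18$, a mechanism with two signals has
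$\PoA\le\sqrt{35R/72}/e+6$ (Theorem~\ref{thm:bit}). For large $R$ it is strictly
better than every secret phantom.
\end{itemize}
Together, these give, for $R\ge 18$,
\[
0.245\sqrt R\ \le\ \inf_{\mathcal M}\PoA(\mathcal M)\ \le\ 0.2565\sqrt R+6,
\]
where the infimum is over all phantom mechanisms. We do not determine the exact
constant in this last problem.

\subsection{Technical Ideas and Related Work}

The model, and the plan of trading rejections against allocations to the wrong
supplier, come from \cite{PC26}. So does our Lemma~\ref{lem:rej}, which says that
a mechanism that rarely rejects must leave a large monopoly profit to the
cheapest supplier. To turn this profit into a loss, we let that supplier face
many small rivals, as in \cite{HHT14,JL23,PC26}.

The obstacle to removing regularity, pointed out in \cite{PC26}, is
\textbf{equilibrium existence}. Payoffs can have many discontinuities, and an
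instance without an equilibrium does not count towards the PoA. We construct an
equilibrium for every acceptance rule. The idea is to replace the cheapest
supplier's profit curve by its running maximum. Intervals on which the running
maximum is flat are left empty, and she places an atom at the left end of each
one. The atom cancels what a rival would gain by jumping across the interval.

Once the instance is fixed, the choice of a signal becomes a problem of
\textbf{Bayesian persuasion} about a posterior mean. We bound its value by a
concave minorant, in the spirit of the price functions of Dworczak and Martini
\cite{DM19}. The minorant corresponds to pooling all states on one side of a
cutoff, as in \cite{KMZ22}.

Our upper bounds belong to the line of work on the \textbf{PoA of first-price
auctions} \cite{ST13,HTW18,JL23}; see \cite{TEA26} for recent refinements. We use
the bid-to-value maps of Jin and Lu \cite{JL23}, and our potential function is
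built from their worst-case instance. We do not use their theorem as a black box,
because we need a version with a remainder term. The remainder shows that rivals
who are cheap enough to cause a loss under a low cap reduce the loss under a high
cap. This is why disclosure helps.

Whether \textbf{reserve prices} should be secret is a classical question, usually
asked about revenue under a known prior \cite{ELLV94,Vin95}. Worst-case
efficiency of procurement is studied for divisible goods in \cite{GNR26}. For
phantom mechanisms, the only earlier bounds we know are those of \cite{PC26}.

\section{Model}

We use the model of \cite{PC26}. Finitely many suppliers have independent private
costs in $[\underline c,\bar c]$, which we scale to $[1,R]$. \emph{From now on we
subtract $1$ from all costs, all bids and the phantom bid.} Thus
$c_i\in[0,R-1]$, and hiring supplier $i$ has social cost $1+c_i$. We write
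$\eps:=1/e^2$ and $x_+:=\max\{x,0\}$, and $\E[X;A]$ stands for $\E[X\mathbf 1_A]$.

A \emph{phantom mechanism} $\mathcal M$ is a joint distribution of a phantom bid
$Z\le R-1$ and a signal $s$. It depends only on $R$, and it is sampled
independently of the costs. The suppliers see $s$ and then submit bids $b_i$. Let
$\beq$ be the lowest bid and $\ceq$ the cost of the supplier selected among those
who made it. If $\beq\le Z$, this bid is accepted and paid. Otherwise it is
rejected, at social cost $R$. The mechanism is \emph{secret} if $s$ is constant.

The \emph{acceptance function} after signal $s$ is $S_s(b):=\Pr[Z\ge b\mid s]$.
It is nonincreasing, left-continuous, and zero above $R-1$. An equilibrium of
$\mathcal M$ specifies, for almost every $s$, a mixed Bayes--Nash equilibrium of
the auction with acceptance function $S_s$ in which nobody bids below cost. With
$c^\star:=\min_ic_i$ and $\mu:=\E[c^\star]$, the equilibrium and optimal social
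costs are
\[
\SC=1+\E[\ceq;\text{accepted}]+(R-1)\Pr[\text{rejected}],
\qquad
\SC_{\mathrm{OPT}}=1+\mu .
\]
Then $\PoA(\mathcal M)\in[1,R]$ is the supremum of $\SC/\SC_{\mathrm{OPT}}$ over
instances and equilibria. Both our upper and our lower bounds hold for every
tie-breaking rule.

Let $\Imp:=\E[\ceq-c^\star;\text{accepted}]$ be the loss from \emph{improper
allocations}. Our upper bounds start from
\begin{equation}\label{eq:split}
\SC\ \le\ 1+\mu+\Imp+R\Pr[\text{rejected}].
\end{equation}

\section{A Lower Bound Without Regularity}\label{sec:lower}

For an acceptance function $S$ and a cost $c\ge0$, the \emph{monopoly profit} is
$\pi(c):=\max_b(b-c)S(b)$. Let $\bmon(c)$ be the largest maximizer if $\pi(c)>0$,
and let $\bmon(c):=R$ otherwise. Put
\[
\sigma(c):=S(\bmon(c)),\qquad \pi:=\pi(0),\qquad \delta:=1-\sigma(0).
\]
A subscript $s$ refers to $S_s$. The first lemma is a form of
\cite[Lemmas~5.5 and~A.1]{PC26}.

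\begin{lemma}\label{lem:rej}
For every acceptance function, $\sigma$ is nonincreasing and
$\pi=\int_0^\infty\sigma(c)\,dc$. Moreover, if a phantom mechanism has PoA $L$
and $D:=R/L$, then
\[
\E_s[\sigma_s(c)]\ \ge\ 1-\frac{1+c}{D}\qquad\text{for all }c\ge0 .
\]
In particular, $\E_s[\delta_s]\le1/D$.
\end{lemma}

\begin{proof}
Bidding $\bmon(c)$ with cost $c'$ shows that
$\pi(c')\ge\pi(c)-(c'-c)\sigma(c)$. So $-\sigma(c)$ is a subgradient of the convex
function $\pi(\cdot)$, which vanishes for $c\ge R-1$. This proves the first claim.

For $c\le R-1$, take one supplier of cost $c$ who bids $\bmon_s(c)$, and one of
cost $R-1$ who bids $R$. This is an equilibrium, so
$R\,\E_s[1-\sigma_s(c)]\le\SC\le L(1+c)$. For $c>R-1$ the claimed lower bound is
negative.
\end{proof}

The second family of instances gives the rivals a continuum of costs.

\begin{definition}[Rival instance]
A \emph{rival curve} is a continuous function $q:[0,\infty)\to(0,1]$ that equals
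$1$ on $[0,c_0]$, for some $c_0>0$, and then decreases strictly to $0$. In the
instance $\mathcal I_n(q)$, supplier $M$ has cost $0$. Each of $n$ rivals
independently draws $\tilde c_j$ with $\Pr[\tilde c_j>c]=q(c)^{1/n}$, and has cost
$\min\{\tilde c_j,R-1\}$.

Let $r(c):=c\,q(c)$. We call $T>c_0$ \emph{admissible} if $r(c)<r(T)$ for all
$c<T$, and then set
\[
\ell_q(T):=\int_{c_0}^{T}c\,
\exp\left(-\int_{c_0}^{c}\frac{v\,|dq(v)|}{r(T)-r(v)}\right)|dq(c)| .
\]
\end{definition}

The next lemma replaces the regularity condition. We prove it in
Appendix~\ref{app:rival}.

\begin{lemma}\label{lem:rival}
Let $q$ be a rival curve, $n\ge1$, and $S$ any acceptance function. Put
$u:=\max_{b\ge0}b\,S(b)\,q(b)$. Then $\mathcal I_n(q)$ has an equilibrium,
depending measurably on $S$, such that
\[
\SC-1\ \ge\ q(R)^{1/n}\bigl(\ell_q(T)-\delta\,r(T)\bigr)
\]
for every admissible $T$ with $r(T)\le u$.
\end{lemma}

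The curve $q$ must be chosen before the signal is drawn, so it has to cause a
loss over a wide range of monopoly profits. A power law does this.

\begin{theorem}\label{thm:all}
For every $R>1$ and every phantom mechanism $\mathcal M$,
\[
\PoA(\mathcal M)\ \ge\ 0.245\sqrt R .
\]
\end{theorem}

\begin{proof}
Let $L:=\PoA(\mathcal M)$ and $D:=R/L$. Take $c_0:=D/10$ and
$q(c):=(c_0/c)^{3/8}$ for $c\ge c_0$. On this range $r(c)=c_0^{3/8}c^{5/8}$ and
$c\,|dq|=\frac35\,dr$. Every $T>c_0$ is admissible, and
\[
\ell_q(T)=\frac35\int_{c_0}^{r(T)}\left(\frac{r(T)-z}{r(T)-c_0}\right)^{3/5}dz
=\frac38\bigl(r(T)-c_0\bigr).
\]
Define $f(x):=\frac38\bigl(r(\min\{x,D\})-c_0\bigr)_+$. This function is
nondecreasing and $\frac{15}{64}$-Lipschitz. It is zero on $[0,c_0]$ and concave
on $[c_0,\infty)$.

\emph{The loss after one signal.} Let $x:=\min\{\pi,D\}$ and
$z:=(1-\delta)r(x)$. Since $x\le\bmon(0)$, we have $S(x)\ge1-\delta$, and hence
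$u\ge z$. If $z>c_0$, Lemma~\ref{lem:rival} with $r(T)=z$ gives
\[
\SC-1\ \ge\ q(R)^{1/n}\Bigl(f(\pi)-\tfrac{11}{8}\,\delta\,r(D)\Bigr).
\]
If $z\le c_0$, the same bound holds because its right side is nonpositive. Now
average over $s$ and let $n\to\infty$. Using $\E_s[\delta_s]\le1/D$ and
$r(D)=10^{-3/8}D<0.422D$, we obtain
\[
L\ \ge\ 1+\E_s[f(1+\pi_s)]-\tfrac{15}{64}-\tfrac{11}{8}\cdot0.422
\ \ge\ \E_s[f(1+\pi_s)].
\]

\emph{Averaging over signals.} Let $\varphi$ equal $f$ on $[2c_0,\infty)$. On
$[0,2c_0]$, let it be the line through $(c_0,0)$ and $(2c_0,f(2c_0))$. Then
$\varphi$ is concave and nondecreasing, $\varphi\le f$, and
$\int_0^{2c_0}\varphi=0$.

Let $Y\ge0$ be a random variable with $\Pr[Y>c\mid s]=\sigma_s(c^+)$. By
Lemma~\ref{lem:rej}, $\E[Y\mid s]=\pi_s$, and $1+Y$ stochastically dominates the
uniform distribution on $[0,D]$. Jensen's inequality gives
\[
L\ \ge\ \E_s[\varphi(1+\pi_s)]\ \ge\ \E[\varphi(1+Y)]
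\ \ge\ \frac1D\int_{D/5}^{D}f
=\frac{3D}{8}\left(\frac{8}{13}\,10^{-3/8}\bigl(1-5^{-13/8}\bigr)-\frac{2}{25}\right).
\]
As $10^{-3/8}>0.4216$ and $5^{-13/8}<0.0732$, the last expression exceeds
$0.0601D$. Hence $L^2>0.0601R>0.245^2R$.
\end{proof}

\section{The Best Secret Phantom}\label{sec:secret}

Lemma~\ref{lem:rej} suggests that the rejection probability of a lone supplier
should grow linearly with her cost. A uniform phantom bid has this effect.

\begin{definition}[Ramp]
For $0<T<\bar T\le2T$, the \emph{ramp} $(T,\bar T)$ is the acceptance function of
a phantom bid that is uniform on $[T,\bar T]$.
\end{definition}

Under a ramp, all bids up to $T$ are accepted, and $b\,S(b)\le T$ for all $b$.

\subsection{Equilibria under a ramp}

Fix any instance and any equilibrium under the ramp $(T,\bar T)$. Define
\begin{gather*}
G_i(b):=\Pr[b_i>b],\qquad W:=\prod_iG_i,\qquad
X_i(b):=S(b)\prod_{j\ne i}\Pr[b_j\ge b],\\
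U_i(c):=\max_b\,(b-c)X_i(b),\\
\alpha:=\min\bigl\{T,\inf\{b:W(b)<1\}\bigr\},\qquad
\beta:=\min\bigl\{T,\inf\{b:W(b)=0\}\bigr\}.
\end{gather*}
The next lemma justifies first-order conditions on $(\alpha,\beta)$ and shows
that higher bids matter little. Parts (i) and (ii) adapt standard properties of
first-price equilibria; compare \cite[Section~2]{JL23}. The proof is in
Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}
\item[(i)] Almost surely $(b_i-c_i)X_i(b_i)=U_i(c_i)$. If $U_i(c_i)>0$, supplier
$i$ is selected and accepted with probability exactly $X_i(b_i)$.
\item[(ii)] No bid distribution has an atom below $\beta$, and each $G_i$ is
locally Lipschitz on $[0,\beta)$. Put $h_i:=-G_i'/G_i$ and $H:=\sum_ih_i$. For
almost every $b\in(\alpha,\beta)$ we have $H>\max_ih_i$, and the numbers
\[
\phi_i(b):=b-\frac1{H(b)-h_i(b)},\qquad m(b):=\min_i\phi_i(b)
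\]
are nonnegative. Almost surely, $b_i<\beta$ implies $c_i=\phi_i(b_i)$, and
$\beq<\beta$ implies $c^\star\ge m(\beq)$.
\item[(iii)] $\E[\ceq-c^\star;\ \text{accepted},\ \beq\ge\beta]\le2\mu$.
\end{enumerate}
\end{lemma}

We first bound the rejections.

\begin{lemma}\label{lem:ramp-rej}
Let $Y$ be uniform on $[2T-\bar T,\bar T]$ and independent of the costs. Then
$\Pr[\text{rejected}]\le\Pr[Y\le c^\star]$.
\end{lemma}

\begin{proof}
It suffices to consider realizations with $c^\star=c_i=c<\bar T$. The unique
monopoly bid is $\bmon(c)=\max\{T,(\bar T+c)/2\}$, and
$1-\sigma(c)=\Pr[Y\le c]$. If $U_i(c)>0$, every higher bid is strictly worse for
$i$ than $\bmon(c)$. If $U_i(c)=0$, some other supplier bids at most $c$ almost
surely. Either way, $\beq\le\bmon(c)$.
\end{proof}

Next, let $J:=\E[\ceq-c^\star;\ \beq<\beta]$, so that $\Imp\le J+2\mu$. We bound
$J$ with a potential function. Each $b\in(0,T]$ equals $Tk^2e^{2-2k}$ for a unique
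$k\ge1$. Set
\[
y(b):=1-\frac1k,\qquad V(b):=b\,y(b)^2=T(k-1)^2e^{2-2k},
\]
and $V(0):=0$. The function $y$ is decreasing. Differentiating in $k$ shows that
$V'(b)=2y(b)-1$ and $0\le V\le\eps T$, with the maximum at $k=2$.

The \emph{leader} $i(b)$ is the first index with $\phi_i(b)=m(b)$. Let $F_j$ be
the event that $b_j<\beta$ and $j\ne i(b_j)$.

\begin{lemma}\label{lem:potential}
We have
\[
J\ \le\ V(\alpha)-\sum_j\E\left[U_j(c_j)
\left(1-\frac{b_j\,y(b_j)}{b_j-c_j}\right)_+^2;\ F_j\right].
\]
In particular, $J\le\eps T$.
\end{lemma}

\begin{proof}
Supplier $j$ wins at $b<\beta$ with density $Wh_j$. By
Lemma~\ref{lem:structure}(ii),
\[
J\le\int_\alpha^\beta W\sum_jh_j\,(\phi_j-m)\,db .
\]
Fix $b$, and write $i:=i(b)$, $d:=b-m$ and $d_j:=b-\phi_j$. The definition of
$\phi_j$ gives $d\sum_{j\ne i}h_j=1$ and $H\ge1/d_j$. Also $d\le b$. Hence
$\sum_jh_j(\phi_j-m)=1-\sum_{j\ne i}h_jd_j$, and
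\begin{align*}
1-2y+y^2bH-\sum_jh_j(\phi_j-m)
&=\sum_{j\ne i}h_j\bigl(d_j-2yd+y^2bHd\bigr)\\
&\ge\sum_{j\ne i}h_jd_j\Bigl(1-\frac{yd}{d_j}\Bigr)^2
\ \ge\ \sum_{j\ne i}h_jd_j\Bigl(1-\frac{yb}{d_j}\Bigr)_+^2 .
\end{align*}
Multiply by $W$ and integrate over $(\alpha,\beta)$. On the left,
$W(1-2y+y^2bH)=-(WV)'$, whose integral is at most $V(\alpha)$. On the right,
$Wh_j\,db=X_j(b)\Pr[b_j\in db]$, and $d_jX_j=U_j(c_j)$ at the bids of $j$.
\end{proof}

\subsection{The optimal constant}

\begin{theorem}\label{thm:secret}
For every $R>1$, every secret phantom mechanism has $\PoA\ge\sqrt{R/2}/e$. For
$R\ge18$ and $D:=e\sqrt{2R}$, the secret phantom bid that is uniform on $[D/2,D]$
has
\[
\PoA\ \le\ \frac1e\sqrt{\frac R2}+3 .
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} The condition $R\ge18$ ensures $D\le R-1$. The lemmas above
give $\Pr[\text{rejected}]\le\mu/D$ and $\Imp\le\eps D/2+2\mu$. By
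\eqref{eq:split},
\[
\SC\le\Bigl(1+\frac{\eps D}2\Bigr)+\Bigl(3+\frac RD\Bigr)\mu .
\]
Since $\eps D/2=R/D=\sqrt{R/2}/e$, dividing by $1+\mu$ gives the claim.

\emph{Lower bound.} Let $L$ be the PoA of a secret mechanism, and now let
$D:=R/L$. We must show $L\ge\eps D/2$, which is trivial if $D\le2$. Otherwise put
$T:=D/2-1$. Lemma~\ref{lem:rej} gives $\delta\le1/D$ and
$\pi\ge(D-1)^2/(2D)>T$.

We use the extremal curve of \cite{JL23}. Let $c_0:=2\eps T$ and
\[
q\bigl(Tke^{2-2k}\bigr):=\frac{4e^{2k-4}}{k^2},\qquad k\in[1,2].
\]
This defines $q$ on $[c_0,T]$. Extend it to a rival curve that decreases so slowly
on $[T,R]$ that $q(R)\ge q(T)\,T/\pi$. Then $u\ge\pi q(R)\ge r(T)$.

In terms of $k$ we have $r=4\eps T/k$, so $T$ is admissible. Moreover
$r(T)-r=(k-1)r$ and $c\,|dq|=2r\,\frac{k-1}{k}\,|dk|$. The exponential factor in
$\ell_q(T)$ is therefore $k^2/4$, and
\[
\ell_q(T)=2\eps T\int_1^2(k-1)\,dk=\eps T .
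\]
Lemma~\ref{lem:rival}, with $n\to\infty$, gives
$L\ge1+\eps T-4\eps\delta T\ge1+\eps D/2-3\eps\ge\eps D/2$.
\end{proof}

\section{One Bit of Disclosure Does Better}\label{sec:bit}

The lower bound of Theorem~\ref{thm:secret} tunes the rivals to a single monopoly
profit. With two signals, the same rivals have to serve for two. We use a low
ramp that starts at $\tau$ and a high ramp that starts at $7\tau$. Under the low
ramp, only suppliers with cost at most $\tau$ contribute to $J$. The next lemma
shows that these suppliers reduce the bound on $J$ under the high ramp. Let
\[
\Sigma:=\sum_j\E[c_j;\ c_j\le\tau],
\]
which depends only on the instance.

\begin{lemma}\label{lem:cheap}
Fix an equilibrium under a ramp $(T,\bar T)$, and let $0<\tau<\alpha$. There is
$p\ge0$ such that
\[
J\le V(\alpha)-p\,\Delta(\alpha)
\qquad\text{and}\qquad
\Sigma\le\tau p+\frac{3\bar T\mu}{\alpha-\tau},
\]
where
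$\Delta(\alpha):=(\alpha-\tau)\bigl(1-\frac{\alpha\,y(\alpha)}{\alpha-\tau}\bigr)_+^2$.
\end{lemma}

\begin{proof}
Take $p:=\sum_j\Pr[c_j\le\tau,\ F_j]$. Since $X_j(\alpha)=1$, a supplier with
$c_j\le\tau$ has $U_j(c_j)\ge\alpha-\tau$. The function $b\,y(b)/(b-c)$ decreases
in $b$ and increases in $c$. So Lemma~\ref{lem:potential} gives the first
inequality.

Such a supplier bids at most $\bar T$. She is therefore selected and accepted with
probability $X_j(b_j)\ge(\alpha-\tau)/\bar T$. If she wins outside $F_j$, there are
two cases. Either she is the leader at a bid below $\beta$, and then
$\ceq=c^\star$, or $\beq\ge\beta$. By Lemma~\ref{lem:structure}(iii),
\[
\frac{\alpha-\tau}{\bar T}\sum_j\E[c_j;\ c_j\le\tau,\ F_j^c]
\le\E[c^\star;\beq<\beta]+\E[\ceq;\text{accepted},\ \beq\ge\beta]\le3\mu .
\]
The events $F_j$ contribute at most $\tau p$ to $\Sigma$.
\end{proof}

We also need an elementary estimate.

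\begin{lemma}\label{lem:numeric}
Let $T=1$, $\tau=1/7$ and $\alpha_0:=4.84\,e^{-2.4}>0.439$. For
$0\le\alpha\le\alpha_0$ we have $V(\alpha)\le\frac{34}{35}\eps$. For
$\alpha_0\le\alpha\le1$ we have
$V(\alpha)+\eps\bigl(\frac1{35}-\Delta(\alpha)\bigr)\le\eps$.
\end{lemma}

\begin{proof}
Write $\alpha=k^2e^{2-2k}$ with $k=2+x$. Then $V(\alpha)=\eps(1+x)^2e^{-2x}$, and
$\alpha_0$ corresponds to $x=0.2$. For $x\ge0.2$ we get
$V(\alpha)\le1.44\,e^{-0.4}\eps<0.966\,\eps$, which proves the first claim.

Let $0\le x\le0.2$. Apply $z_+^2/a\ge z/2-a/16$ with $z=ke^{2-2k}-\tau$ and
$a=\alpha-\tau$. This gives
\[
\Delta(\alpha)\ \ge\ \frac{\eps}{16}\,e^{-2x}(12+4x-x^2)-\frac1{16}.
\]
So it suffices to show that
\[
\Bigl(1-\frac1{35}-\frac1{16}\Bigr)e^{2x}-(1+x)^2+\frac{\eps}{16}(12+4x-x^2)\ \ge\ 0 .
\]
The first coefficient exceeds $0.9089$, $\eps/16>0.0084$, and
$e^{2x}\ge1+2x+2x^2$. The left side is thus at least
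$0.0097-0.1486x+0.8094x^2$, which has negative discriminant.

The case $x=0$ shows that $\Delta(4\eps)\ge1/35$. Since $\Delta$ is nondecreasing
in $\alpha$ and $V\le\eps$, the claim also holds for $x<0$.
\end{proof}

\begin{theorem}\label{thm:bit}
Let $R\ge18$ and $D:=e\sqrt{72R/35}$. With probability $1/6$, announce
\emph{low} and draw $Z$ uniformly from $[D/12,D/6]$. Otherwise, announce
\emph{high} and draw $Z$ uniformly from $[7D/12,D]$. This mechanism has
\[
\PoA\ \le\ \frac1e\sqrt{\frac{35R}{72}}+6\ <\ 0.2565\sqrt R+6 .
\]
\end{theorem}

\begin{proof}
Again $D\le R-1$, and both signals lead to ramps. Fix an instance and an
equilibrium.

\emph{Rejections.} The variable $Y$ of Lemma~\ref{lem:ramp-rej} is uniform on
$[0,D/6]$ after the low signal, and on $[D/6,D]$ after the high one. The mixture
is uniform on $[0,D]$, so $\Pr[\text{rejected}]\le\mu/D$.

\emph{Improper allocations.} Let $J_{\rm lo}$ and $J_{\rm hi}$ be the values of
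$J$ after the two signals, and let $\alpha$ and $V$ refer to the high signal. For
the moment, measure costs and bids in units of $7D/12$. The high ramp is then
$(1,12/7)$, and the low ramp starts at $\tau=1/7$. We claim that
\begin{equation}\label{eq:pair}
J_{\rm hi}+\tfrac15J_{\rm lo}\ \le\ \eps+\tfrac{18}{5}\mu .
\end{equation}
Lemma~\ref{lem:potential} gives $J_{\rm lo}\le\eps/7$ and
$J_{\rm hi}\le V(\alpha)$. If $\alpha\le\alpha_0$, then \eqref{eq:pair} follows
from Lemma~\ref{lem:numeric}.

Suppose that $\alpha>\alpha_0$. Every winner counted in $J_{\rm lo}$ has cost at
most $\tau$, so $J_{\rm lo}\le\Sigma$. Lemma~\ref{lem:cheap}, applied to the high
signal, gives $\Sigma\le p/7+18\mu$. With $p':=\min\{p,\eps\}$ we obtain
\[
J_{\rm hi}+\tfrac15J_{\rm lo}\ \le\
V(\alpha)+p'\Bigl(\frac1{35}-\Delta(\alpha)\Bigr)+\tfrac{18}{5}\mu .
\]
The sum of the first two terms is affine in $p'$. It is at most $\eps$ at $p'=0$,
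and also at $p'=\eps$ by Lemma~\ref{lem:numeric}. This proves \eqref{eq:pair}.

In the original units, \eqref{eq:pair} gives
\[
\Imp\ \le\ \tfrac56J_{\rm hi}+\tfrac16J_{\rm lo}+2\mu\ \le\ \tfrac{35}{72}\eps D+5\mu .
\]
By \eqref{eq:split}, $\SC\le(1+\frac{35}{72}\eps D)+(6+R/D)\mu$. Both
$\frac{35}{72}\eps D$ and $R/D$ equal $\sqrt{35R/72}/e$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:secret} and~\ref{thm:bit} show that this mechanism beats every
secret phantom once $R\ge3\cdot10^6$. We have not optimized the additive
constants. Both of our mechanisms are regular, so they also improve on the
deterministic cap within the class treated in \cite{PC26}.
\end{remark}

\section{Conclusion}

The order $\sqrt R$ is unavoidable for all phantom mechanisms, regular or not.
The design choices affect the leading constant. It is $1/e$ for a fixed maximum
price, exactly $1/(e\sqrt2)$ for the best secret one, and strictly smaller when
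the auctioneer may disclose information.

The optimal constant with arbitrary signals remains open between $0.245$ and
$0.2565$, and we do not expect either end to be exact. Our lower bound uses one
power law, and our upper bound uses two signals. A natural next step is to decide
whether many small symmetric rivals remain the worst case when one instance must
be played against several caps. It would also be interesting to know how much the
auctioneer gains from knowing the number of suppliers.

\subsection*{AI Disclosure}
This paper, including its proofs, was written by an AI system. The proofs have
not been checked by a proof assistant.

\appendix
\section*{Appendix}

\section{Proofs for Section~\ref{sec:lower}}\label{app:rival}

\begin{proof}[Proof of Lemma~\ref{lem:rival}]
Let $g(b):=b\,S(b)$. It is left-continuous and upper semicontinuous on
$[0,\infty)$, so its running maximum $\bar g(b):=\max_{0\le v\le b}g(v)$ is
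continuous. Let $\bar b\le R-1$ be the smallest maximizer of $gq$.

Suppose first that $\bar b\le c_0$. Let $M$ bid $\bar b$, and let each rival bid
$\tilde c_j$ (for a rival of cost $R-1$ this is a mixed strategy). A bid $b$ earns
$M$ the profit $g(b)q(b)\le u$, and no rival can win at a bid above her cost. So
this is an equilibrium. Since $u\le c_0$, no admissible $T$ has $r(T)\le u$, and
there is nothing more to prove. Assume from now on that $\bar b>c_0$, so that
$u>0$.

\emph{The strategies.} Let $b_0$ be the first point with $\bar g(b_0)=u$. Then
$u\le b_0<\bar b$. On $[b_0,\bar b]$, define $\Gamma$ and $\gamma\ge c_0$ by
\[
\Gamma(b):=\frac{u}{\bar g(b)},\qquad q(\gamma(b))=\Gamma(b).
\]
The function $\gamma$ is continuous and nondecreasing, with $\gamma(b_0)=c_0$.
Since $\bar b$ is the smallest maximizer and $q$ is nonincreasing, we have
$\bar g(b)q(b)<u$ for $b<\bar b$, with equality at $\bar b$. Hence $\gamma(b)<b$
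for $b<\bar b$, and $\gamma(\bar b)=\bar b$. For $b\in[b_0,\bar b)$ put
\[
A(b):=\exp\left(-\int_{b_0}^b\frac{\gamma(v)}{v\,(v-\gamma(v))}\,dv\right).
\]
The suppliers bid as follows.
\begin{itemize}
\item Supplier $M$ draws $\xi\in[b_0,\bar b]$ with
$\Pr[\xi>b]=A(b)\Gamma(b)^{1/n}$ for $b\in[b_0,\bar b)$. She bids the
\emph{smallest} $b$ with $\bar g(b)=\bar g(\xi)$.
\item A rival with $\tilde c_j=c<\bar b$ bids the \emph{largest} $b$ with
$\gamma(b)=c$. We call this bid $w(c)$. A rival with $\tilde c_j\ge\bar b$ bids
$\tilde c_j$.
\end{itemize}
These strategies are built from maxima, generalized inverses and integrals, so
they depend measurably on $S$. Nobody bids below cost. The function $w$ is
strictly increasing, so the rivals' bids have no atoms, and each rival bids above
$b\in[b_0,\bar b]$ with probability $\Gamma(b)^{1/n}$.

Every bid of $M$ satisfies $g=\bar g$. The same is true of $w(c)$. Indeed,
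$\bar g(b)>\bar g(w(c))$ for all $b>w(c)$, and $g$ is upper semicontinuous. This
strict inequality also shows that $M$ bids above $w(c)$ exactly when $\xi>w(c)$.

\emph{Supplier $M$ does not deviate.} A bid $b<b_0$ earns less than $u$. A bid in
$[b_0,\bar b]$ earns $g(b)\Gamma(b)\le u$, with equality at the bids she uses. A
bid $b>\bar b$ earns $g(b)q(b)\le u$.

\emph{The rivals do not deviate.} Bids above $\bar b$ lose, so a rival with cost at
least $\bar b$ cannot make a profit. For a cost $c\in[c_0,\bar b)$ and
$b\in[b_0,\bar b)$, let
\[
P_c(b):=u\Bigl(1-\frac cb\Bigr)A(b),
\qquad\text{so that}\qquad
P_c'(b)=\frac{u\,A(b)\,(c-\gamma(b))}{b\,(b-\gamma(b))}.
\]
Thus $P_c$ is maximized at $w(c)$, where it is positive. Since $M$ bids at most
$\xi$, a bid $b\ge c$ in $[b_0,\bar b)$ earns at most
\[
(b-c)\,S(b)\Pr[\xi\ge b]\,\Gamma(b)^{(n-1)/n}
=\Bigl(1-\frac cb\Bigr)g(b)\Gamma(b)A(b)\ \le\ P_c(b).
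\]
By the properties of $w(c)$ noted above, the bid $w(c)$ earns exactly $P_c(w(c))$.
A bid below $b_0$ earns at most $\max\{0,P_c(b_0)\}$. The bid $\bar b$ earns at
most the limit of the payoffs from below. So the profile is an equilibrium,
however ties are broken.

\emph{The loss.} Let $T$ be admissible with $r(T)\le u$. Since $r(\bar b)\ge u$, we
have $T\le\bar b$. A rejection costs at least as much as hiring any supplier. The
lowest $\tilde c_j$ has survival function $q$, and when it equals $c<\bar b$, its
owner beats $M$ with probability $A(w(c))\,q(c)^{1/n}$. Therefore
\begin{equation}\label{eq:loss}
\SC-1\ \ge\ q(R)^{1/n}\int_{c_0}^Tc\,A(w(c))\,|dq(c)| .
\end{equation}
We have $\bar b\le\bmon(0)$, so $1-\delta\le S\le1$ on $[0,\bar b]$. As
$g(w(c))=u/q(c)$, this gives
\begin{equation}\label{eq:sandwich}
u-r(c)\ \le\ u\Bigl(1-\frac{c}{w(c)}\Bigr)\ \le\ u-(1-\delta)\,r(c),
\qquad
w(c)-c\ \ge\ \frac{u-r(c)}{q(c)} .
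\end{equation}
The rival's utility $U(c):=\max_bP_c(b)$ is convex and Lipschitz. By the envelope
theorem, $U'(c)=-U(c)/(w(c)-c)$ almost everywhere. Also
$U(c_0)\ge P_{c_0}(b_0)\ge u-c_0$. For $c<T$, using \eqref{eq:sandwich} and
$q\,dv=dr+v\,|dq|$, we obtain
\[
U(c)\ \ge\ (u-c_0)\exp\left(-\int_{c_0}^c\frac{q(v)\,dv}{u-r(v)}\right)
=(u-r(c))\,B(c),
\]
where
\[
B(c):=\exp\left(-\int_{c_0}^c\frac{v\,|dq(v)|}{u-r(v)}\right).
\]
Since $U(c)=P_c(w(c))$, the upper bound in \eqref{eq:sandwich} yields
\[
A(w(c))\ \ge\ B(c)\,\frac{u-r(c)}{u-r(c)+\delta r(c)}
\ \ge\ B(c)\left(1-\frac{\delta\,r(c)}{u-r(c)}\right).
\]
So the integral in \eqref{eq:loss} is at least
\[
\int_{c_0}^Tc\,B\,|dq|-\delta\int_{c_0}^Tr\,|dB| .
\]
The first integral is at least $\ell_q(T)$, because $u\ge r(T)$. The second is at
most $r(T)$, because $B$ is nonincreasing with values in $[0,1]$.
\end{proof}

\section{Proofs for Section~\ref{sec:secret}}\label{app:structure}

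\begin{proof}[Proof of Lemma~\ref{lem:structure}]
\emph{Part (i).} A bid $b$ is selected and accepted with probability at most
$X_i(b)$, and every lower bid with probability at least $X_i(b)$. So $U_i(c)$ is
the supremum of the payoffs available at cost $c$, and (i) follows. In particular,
a supplier with positive utility almost surely wins every tie for the lowest bid
in which she takes part.

\emph{Three observations.} Let $K_i$ be the support of $b_i$, and let
\[
\mathcal E_i:=\{(c,b):\ 0\le c\le b,\ (b-c)X_i(b)=U_i(c)\}.
\]
This set is closed, because $U_i$ is continuous and $X_i$ is upper
semicontinuous. It contains $(c_i,b_i)$ almost surely. Hence every $b\in K_i$ has
some $c$ with $(c,b)\in\mathcal E_i$. Let $(c,b)\in\mathcal E_i$.
\begin{enumerate}
\item[(a)] If $X_i(b)>0$, then $X_i(b')<X_i(b)$ for all $b'>b$. Otherwise $b'$
would be a better bid.
\item[(b)] If $X_i(b)>0$ and $(c',b')\in\mathcal E_i$ with $b'>b$, then $c'\ge c$.
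Indeed, adding the two optimality conditions gives
$(c'-c)(X_i(b)-X_i(b'))\ge0$.
\item[(c)] If $b\le\beta'<\beta''<\beta$, then
$b-c\ge U_i(c)\ge\rho:=(\beta''-\beta')W(\beta'')>0$, by comparison with the bid
$\beta''$.
\end{enumerate}

\emph{No atoms below $\beta$.} Suppose that $j$ has an atom at $z<\beta$. No other
supplier has one there, since by (c) both would have to win the tie. For $i\ne j$,
the function $X_i$ jumps down just after $z$, while margins near $z$ are bounded
below by (c). So $K_i$ misses some interval $(z,z+\eta)$. Then $X_j$ is constant on
a right neighbourhood of $z$, including $z$, which contradicts (a).

\emph{Lipschitz continuity.} By (a), every point of $K_j\cap[0,\beta)$ is a limit
from the right of points of some $K_i$ with $i\ne j$. Thus the closed set
$\bigcup_iK_i$ has no gap in $[\alpha,\beta)$, and each point of this interval lies
in at least two supports.

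Let $a<b\le\beta'<\beta$ with $G_j(b)<G_j(a)$, and put $z:=\max(K_j\cap[a,b])$.
Choose $i\ne j$ and $c$ with $(c,z)\in\mathcal E_i$. Comparing the bids $z$ and $a$
for supplier $i$ gives
\[
\frac{G_j(b)}{G_j(a)}=\frac{G_j(z)}{G_j(a)}\ \ge\ \frac{X_i(z)}{X_i(a)}
\ \ge\ \frac{a-c}{z-c}\ \ge\ 1-\frac{b-a}{\rho}.
\]
So $G_j$ is Lipschitz on $[0,\beta']$.

\emph{First-order conditions.} Fix $b\in(\alpha,\beta)$ at which all $G_j$ are
differentiable. Almost surely, every bid below $\beta$ is such a point. If
$(c,b)\in\mathcal E_j$, then $(b-c)(H-h_j)=1$, that is, $c=\phi_j(b)$. Since $b$
lies in some support, $H>0$. Let $i$ maximize $h_i(b)$. Then $h_i>0$, so
$b\in K_i$. It follows that $H>h_i$ and $(m,b)\in\mathcal E_i$, where
$m:=m(b)=\phi_i(b)$. In particular, $m\ge0$.

\emph{The cheapest cost.} Keep $b$ and $i$ as above. To finish (ii), we show that
$c'\ge m$ whenever $(c',b')\in\mathcal E_j$ with $b'\in K_j$ and $b'>b$. Suppose
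that $c'<m$. Then $U_j(c')>0$, so $X_j(b')>0$. Let $z:=\min(K_j\cap[b,b'])$. There
is $c\le c'$ with $(c,z)\in\mathcal E_j$: take $c=c'$ if $z=b'$, and use (b)
otherwise.

If $z=b$, then $c=\phi_j(b)\ge m$, a contradiction. So $z>b$, and $j$ does not bid
in $[b,z)$. Put $\theta:=X_j(z)/X_j(b)$. Then $\theta<1$, because
$H(b)>0=h_j(b)$, and $X_i(z)/X_i(b)\ge\theta$. Optimality for $j$ and for $i$ gives
\[
(z-c)\,\theta\ge b-c,\qquad b-m\ge(z-m)\,\theta .
\]
Adding these yields $(m-c)\theta\ge m-c$, which is impossible.

\emph{Part (iii).} Let $Q$ be the event $\beq\ge\beta$. We may assume $\Pr[Q]>0$.
Then $X_i(\beta)>0$ for all $i$, so every supplier with cost below $\beta$ has
positive utility.

Suppose that $\beta<T$. Then $W(\beta)=0$, so some supplier bids at most $\beta$
almost surely, and $\beq=\beta$ on $Q$. On $Q$, a supplier with cost below $\beta$
must therefore bid $\beta$ and win the tie. If there is no such supplier, then
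$\ceq\le\beta\le c^\star$. In both cases $\ceq=c^\star$.

Suppose now that $\beta=T$. Condition on $Q$, on $i$ being the cheapest supplier
with the lowest index, and on $(c_i,b_i)=(c,b)$. An accepted winner has cost at
most $\bar T\le2T$. So it suffices to show that $i$ fails to be selected with
conditional probability at most $c/T$. We may assume $c<T$, so $i$ is selected
whenever all other bids are at least $b$. Comparing her bid with the bid $T$, and
using $(b-c)S(b)\le T$, we get
\[
T\prod_{j\ne i}\Pr[b_j\ge b]\ \ge\ (b-c)X_i(b)\ \ge\ (T-c)\prod_{j\ne i}\Pr[b_j\ge T].
\]
Thus $\prod_{j\ne i}\Pr[b_j\ge b\mid b_j\ge T]\ge1-c/T$.

It remains to condition each factor on $c_j\ge c$ (or on $c_j>c$, if $j<i$). Since
$X_i(b)>0$ and $b\in K_i$, the function $X_j$ is positive below $b$. By (b), the
costs with which $j$ bids below $b$ are at most those with which she bids at least
$b$. So this conditioning can only increase each factor, which proves (iii).
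\end{proof}

\end{document}
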